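\documentclass[11pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb}
\usepackage{enumitem}
\usepackage[margin=1.16in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\setlist[enumerate]{label=\textup{(\roman*)},itemsep=2pt,topsep=4pt}

\newcommand{\PvMD}{\mathrm{PvMD}}
\newcommand{\TCL}{\mathrm{TCL}}
\newcommand{\CIC}{\mathrm{CIC}}
\newcommand{\AK}{\mathrm{AK}}
\newcommand{\tAD}{t\text{-}\mathrm{AD}}
\newcommand{\Max}{\operatorname{Max}}
\newcommand{\tMax}{t\text{-}\mathrm{Max}}
\newcommand{\ord}{\operatorname{ord}}

\title[The placement of full $t$-linkage]
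{Full $t$-Linkage, Discrete Valuations, and Almost Krull Domains: A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Answering questions of Kabbaj and Mimouni, H.~Kim showed that full
$t$-linkage is equivalent to the full $t$-cancellation law, placed this law
among the standard classes of domains, and proved that it neither implies
nor follows from the almost Krull property.  We give a short proof of his
entire placement theorem from textbook facts.  A single family of rings,
defined by weighted Gauss valuations, replaces the four constructions of the
original proof.  For constant weights, the $t$-operation is induced by
discrete valuations, so cancellation is subtraction of integers.  For the
weights $\lfloor i/j\rfloor$, the ring is locally factorial, and the
inequality $2\lfloor i/2n\rfloor\le\lfloor i/n\rfloor$ produces a maximal
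ideal with $0\ne M=M_t=(M^2)_t$.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:introduction}

This paper gives a short proof of Kim's theorem on the position of full
$t$-linkage among the classes of integral domains
\cite[Theorem~6.7]{Kim}.  The aim is to reduce both the cancellation
statements and the counterexample in that theorem to computations with
integer-valued valuations.

The subject begins with the work of Kabbaj and Mimouni \cite{KM}, which we
quote from \cite{Kim}.  They attached a linkage property to each star
operation.  For the $v$-operation it describes the completely integrally
closed domains, and for the $w$-operation the $t$-almost Dedekind domains.
For the $t$-operation they settled the case of Pr\"ufer $v$-multiplication
domains ($\PvMD$s) and left the following problem.

\begin{question}\label{q:KM}
What position does full $t$-linkage occupy among the standard classes of
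domains?  How does it compare with the almost Krull property, and does it
coincide with a neighboring class?
\end{question}

Kim identified the domains having full $t$-linkage with the class $\TCL$ of
domains in which $(IJ)_t=(IH)_t$ always forces $J_t=H_t$.  Let $\tAD$,
$\CIC$, and $\AK$ stand for the classes of $t$-almost Dedekind, completely
integrally closed, and almost Krull domains.  His placement theorem gives
\begin{gather*}
 \tAD\subsetneq\TCL\subsetneq\CIC,\qquad \TCL\cap\PvMD=\tAD,\\
 \AK\cap\PvMD\subsetneq\AK\cap\TCL\subsetneq\AK,\qquad
 \TCL\not\subseteq\AK,
\end{gather*}
together with refinements concerning the locally divisorial operation
$\kappa$.  The complete statement is Theorem~\ref{thm:placement} below.

The difficulty lies in the examples, and the proof in \cite{Kim} has four
constructions.  A domain in $\TCL\setminus\AK$ is derived from a monoid of
Reinhart and a structure theorem of Kim and Park for $t$-ideals in monoid
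algebras.  Two patching arguments establish cancellation for the domains of
Heinzer--Ohm \cite{HO} and Arnold--Matsuda \cite{AM}.  Finally, a weighted
version of the Heinzer--Ohm domain is shown to lie in $\AK\setminus\TCL$.
This last step uses a real-valued limit valuation, a determination of all
maximal ideals and their localizations, and a third patching argument.

We use one construction, with three simplifications.  First, in the positive
examples we compute the $t$-closure of a single ideal instead of analyzing
an equation between products.  After one more valuation is adjoined to the
defining family, the $t$-closure is given by valuation inequalities, and
cancellation is immediate (Theorem~\ref{thm:positive}).  Second, this
computation works over any factorial coefficient ring with infinitely many
primes.  A principal ideal domain gives a locally factorial ring, with no
need to find its maximal ideals, while $k[r,s]$ gives a ring that is not
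almost Krull.  Monoid algebras therefore disappear from the proof.  Third,
the weights in our counterexample are allowed to vanish.  Each element of
the ideal $M$ then lies in the $v$-closure of the squares of two variables,
and neither a limit valuation nor patching is required
(Theorem~\ref{thm:negative}).

Several ingredients come from earlier work.  The construction is a common
form of those in \cite{AM,HO,Kim}, and its local structure is that of the
locally polynomial rings of Eakin and Silver \cite{ES}.  Houston, Kabbaj,
and Mimouni \cite[Example~3.3]{HKM} used the eventual value of the
Heinzer--Ohm valuations and corrected finitely many exceptions by adding
generators; Kim's patching follows their argument, and so does one step of
Theorem~\ref{thm:positive}.  Limit points of essential families were studied
by Finocchiaro and Tartarone \cite{FT}.  The idea of obtaining a
$t$-idempotent ideal from infinitely many variables of decreasing weight,
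by means of coprime squares, is Kim's \cite[Theorem~5.3]{Kim}.

Section~\ref{sec:linkage} proves the general implications.
Section~\ref{sec:construction} introduces the construction and treats
constant weights, Section~\ref{sec:counterexample} gives the counterexample,
and Section~\ref{sec:placement} assembles the theorem.  The letter $D$
always denotes a domain and $K$ its quotient field.  Fractional ideals are
nonzero, and \emph{almost all} means all but finitely many.

\section{Linkage, cancellation, and discrete valuations}\label{sec:linkage}

This section proves the parts of the placement theorem that need no
examples.  The statements are known, and we include proofs to keep the
argument complete.

\subsection{Star operations and linkage}

For a fractional ideal $I$, let $I^{-1}=\{u\in K:uI\subseteq D\}$ and
$I_v=(I^{-1})^{-1}$.  If $\star$ is a star operation, then $I_{\star_f}$ is
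the union of the $F_\star$ over the finitely generated fractional ideals
$F\subseteq I$.  We put $t=v_f$ and write $\tMax(D)$ for the set of maximal
$t$-ideals.

The domain $D$ is a \emph{$\PvMD$} if $(FF^{-1})_t=D$ for all finitely
generated $F$, and a \emph{$v$-domain} if the same holds with $v$ in place
of $t$.  It is \emph{$t$-almost Dedekind} if $D_P$ is a DVR for all
$P\in\tMax(D)$, and \emph{almost Krull} if $D_N$ is Krull for all
$N\in\Max(D)$.  Apart from elementary properties of UFDs and valuation
rings, we use only the following standard facts; see \cite{Gilmer}, and
\cite[Proposition~4 and Theorem~5]{Griffin} for (S2).
\begin{enumerate}[label=\textup{(S\arabic*)}]
\item Every star operation satisfies $(IJ)_\star=(I_\star J)_\star$.
\item Maximal $t$-ideals are prime, and
      $I_t=\bigcap_{P\in\tMax(D)}I_tD_P$.  The domain $D$ is a $\PvMD$ if
      and only if all these $D_P$ are valuation domains.
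\item A completely integrally closed domain is a $v$-domain.
\item A Krull domain $D$ is a $\PvMD$ with the ascending chain condition on
      principal ideals.  Its localizations are Krull, those at height-one
      primes are DVRs, and $I_v=\bigcap_{\operatorname{ht}P=1}ID_P$.
\end{enumerate}

We call $\star$ \emph{cancellative} if $(IJ)_\star=(IH)_\star$ implies
$J_\star=H_\star$ for all fractional ideals $I,J,H$.  Thus $D\in\TCL$ means
that $t$ is cancellative.  The operation is \emph{a.b.} if
$(FJ)_\star\subseteq(FH)_\star$ implies $J_\star\subseteq H_\star$ whenever
$F$ is finitely generated.  Finally, $D$ has \emph{full $\star$-linkage} if
any two nonzero ideals $I,J\subseteq D$ admit a nonzero ideal
$E\subseteq I\cap J$ with
\[
 J_\star=(E_\star:_DI)_\star,\qquad I_\star=(E_\star:_DJ)_\star .
\]
The next proof condenses \cite[Lemma~2.2]{KM} and \cite[Theorem~2.3]{Kim}.

\begin{proposition}\label{prop:linkage}
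A domain has full $\star$-linkage if and only if $\star$ is cancellative.
\end{proposition}

\begin{proof}
Assume full linkage and let $(IJ)_\star=(IH)_\star$.  After scaling, the
three ideals are integral.  Let $E$ link $I$ and $J$, and put
$C=(E_\star:_DI)$.  Since $C_\star=J_\star$, we have
$IH\subseteq(IJ)_\star=(IC)_\star\subseteq E_\star$.  Hence
$H\subseteq C\subseteq J_\star$, and $H_\star=J_\star$ by symmetry.

Conversely, let $\star$ be cancellative.  Given $I$ and $J$, take $E=IJ$ and
define $C$ as before.  Then $IJ\subseteq IC\subseteq(IJ)_\star$, so
$C_\star=J_\star$.  The other identity is symmetric.
\end{proof}

\subsection{Defining families}

Let $\nu:K^\times\to\mathbb Z$ be a discrete valuation whose ring $V_\nu$
contains $D$, and put $\nu(0)=\infty$.  The elements of a fractional ideal
$I$ have a least value $\nu(I)$, and $\nu(IJ)=\nu(I)+\nu(J)$.  We call $\nu$
\emph{essential} if $V_\nu$ is a localization of $D$.  A \emph{defining
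family} is a set $W$ of discrete valuations with
$D=\bigcap_{\nu\in W}V_\nu$.  It induces the classical star operation
\cite[Section~32]{Gilmer}
\[
 I_W=\bigcap_{\nu\in W}IV_\nu
    =\{a\in K:\nu(a)\ge\nu(I)\text{ for all }\nu\in W\}.
\]
Every cancellation law in this paper comes from part (i) of the following
lemma.

\begin{lemma}\label{lem:valuations}
Let $W$ be a defining family and $I$ a fractional ideal.
\begin{enumerate}
\item The operation induced by $W$ is cancellative.
\item $I_W\subseteq I_v$.
\item If $\nu$ is essential, then $\nu(I_t)=\nu(I)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Clearly $\nu(I_W)=\nu(I)$ for $\nu\in W$.  Thus $(IJ)_W=(IH)_W$ gives
$\nu(I)+\nu(J)=\nu(I)+\nu(H)$ for all $\nu\in W$, whence $J_W=H_W$.

(ii) If $a\in I_W$ and $0\ne u\in I^{-1}$, then $\nu(ua)\ge\nu(uI)\ge0$ for
all $\nu\in W$, so $ua\in D$.

(iii) Let $F\subseteq I$ be finitely generated, and choose $b\in I$ with
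$\nu(b)=\nu(I)$.  Since $b^{-1}F\subseteq V_\nu$, there is a common
denominator $s\in D$ with $\nu(s)=0$ and $F\subseteq(b/s)D$.  Then
$F_v\subseteq(b/s)D$, so $\nu(F_v)\ge\nu(I)$.
\end{proof}

\subsection{The general implications}

Part (ii) of the next result is the cancellation form of
\cite[Corollary~3.4]{KM}.

\begin{proposition}\label{prop:position}
\leavevmode
\begin{enumerate}
\item If $D\in\TCL$, then $D\in\CIC$ and $t$ is a.b.
\item $\TCL\cap\PvMD=\tAD$.
\end{enumerate}
\end{proposition}

\begin{proof}
(i) If $z$ is almost integral over $D$, then $I=D[z]$ is a fractional ideal
with $II=ID$.  Hence $z\in I_t=D$.  If $(FJ)_t\subseteq(FH)_t$, then
$(F(J+H))_t=(FH)_t$, so $J_t\subseteq(J+H)_t=H_t$.

(ii) Let $D\in\tAD$.  By (S2), $D$ is a $\PvMD$, and the valuations of the
$D_P$ with $P\in\tMax(D)$ form a defining family $W$ such that
$I_t=(I_t)_W$.  Lemma~\ref{lem:valuations}(iii) gives $(I_t)_W=I_W$, so $t$
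is cancellative.

Conversely, let $D\in\TCL\cap\PvMD$ and $P\in\tMax(D)$.  If the valuation
domain $D_P$ is not a DVR, then $ID_P$ is nonprincipal for some ideal $I$ of
$D$.  Every element of $ID_P$ is then a nonunit multiple of another, so
$IPD_P=ID_P$.  For the other maximal $t$-ideals $Q$ we have $PD_Q=D_Q$, so
$IPD_Q=ID_Q$ as well.  By (S2), $(IP)_t=I_t$.  Cancelling $I$ gives $P=D$, a
contradiction.
\end{proof}

On an almost Krull domain, define
$I_\kappa=\bigcap_{N\in\Max(D)}(ID_N)_{v_N}$, where $v_N$ is the
$v$-operation of $D_N$.  For the following properties, compare \cite{EIT}
and \cite[Section~4.1]{Kim}.

\begin{proposition}\label{prop:kappa}
Let $D$ be almost Krull.  The valuations of the $D_P$ with
$\operatorname{ht}P=1$ form a defining family $W$, and $I_\kappa=I_W$ for
all $I$.  The operation $\kappa$ is cancellative, $\kappa_f=t$, and
$D\in\CIC$.  If $D$ is also a $\PvMD$, then $D\in\tAD$.
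\end{proposition}

\begin{proof}
Applying (S4) to each $D_N$ gives
$I_\kappa=\bigcap_{\operatorname{ht}P=1}ID_P$.  The case $I=D$ shows that
$W$ is a defining family.  In particular, $D$ is an intersection of DVRs and
so is completely integrally closed.  By Lemma~\ref{lem:valuations}, $\kappa$
is cancellative, and $F_W\subseteq F_v=F_t\subseteq F_W$ for finitely
generated $F$.  Thus $\kappa_f=t$.  If $D$ is a $\PvMD$ and $P\in\tMax(D)$,
then $D_P$ is a Krull valuation domain, hence a DVR.
\end{proof}

\section{One construction and two boundary examples}\label{sec:construction}

This section defines the family of rings and computes its $t$-operation when
the weights are constant.

\subsection{The construction}

Let $A$ be a UFD with quotient field $L$.  Let $\Pi$ be a set of
representatives for its prime elements, and assume that $\Pi$ is infinite.
Fix a set $X=\{x_j\}$ of indeterminates and integers $e(p,j)\ge0$ for
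$p\in\Pi$.  Put $K=L(X)$.  For each $p\in\Pi$, the ring
\[
 B_p=A_{pA}\bigl[\,x_j/p^{e(p,j)}:x_j\in X\,\bigr]
\]
is a polynomial ring over a DVR.  It is therefore a UFD in which $p$ is
prime.  Let $\nu_p$ be the valuation of $V_p=(B_p)_{pB_p}$.  On polynomials,
\begin{equation}\label{eq:gauss}
 \nu_p\Bigl(\sum_\alpha c_\alpha X^\alpha\Bigr)
 =\min_\alpha\Bigl\{\ord_p(c_\alpha)+\sum_j\alpha_j\,e(p,j)\Bigr\},
\end{equation}
and $B_p=L[X]\cap V_p$.  Let $R$ be either $L[X]$ or its localization
$L[X]_{(X)}$ at the origin, and define
\begin{equation}\label{eq:domain}
 D=R\cap\bigcap_{p\in\Pi}V_p .
\end{equation}
Since $R$ is a UFD, each prime element $\pi$ of $R$ has a valuation
$\nu_\pi$.  From now on, $W$ denotes the set of all $\nu_p$ and all
$\nu_\pi$.

\begin{lemma}\label{lem:construction}
The domain $D$ has quotient field $K$, and $W$ is a defining family of
essential valuations.  If $A$ is a PID, then $D$ is locally factorial, hence
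almost Krull, and $I_\kappa=I_W$ for all $I$.
\end{lemma}

\begin{proof}
Write a nonzero $a\in R$ as $f/g$, where $f,g\in L[X]$ and $g$ is a unit of
$R$.  Then $g(0)\ne0$, so \eqref{eq:gauss} gives $\nu_p(f)\ge0=\nu_p(g)$ for
almost all $p$.  Multiplying $a$ by powers of the finitely many $p$ with
$\nu_p(a)<0$ brings it into $D$.  Therefore
\[
 D_{A\setminus\{0\}}=R,\qquad D_{A\setminus pA}=R\cap V_p .
\]
If $a\in R\cap V_p$, scale $f$ and $g$ by a power of $p$ so that
$\nu_p(g)=0$.  Then $f,g\in B_p$, and $g$ is a unit of $R\cap V_p$.  Thus
$R\cap V_p$ is a localization of $B_p$.  It is consequently a UFD, and $V_p$
is a localization of it.  The first assertion follows.

Now let $A$ be a PID and $P$ a prime ideal of $D$.  Then
$P\cap A\subseteq pA$ for some $p$, so $D_P$ is a localization of the UFD
$R\cap V_p$.  Suppose that $P$ has height one.  If $P\cap A=0$, then
$D_P=R_{\pi R}$ for some $\pi$.  Otherwise $P$ contains the prime ideal
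$pD=\{a\in D:\nu_p(a)>0\}$, so $P=pD$ and $D_P=V_p$.  Hence $W$ is the
family in Proposition~\ref{prop:kappa}.
\end{proof}

\subsection{Constant weights}

In this subsection $X=\{x,y\}$ and all weights equal $1$.  Let $\omega$ be
the discrete valuation of $K$ that assigns to a polynomial its order of
vanishing at the origin.  Since $R\subseteq V_\omega$, the set
$W'=W\cup\{\omega\}$ is again a defining family.  By \eqref{eq:gauss}, each
$a\in K^\times$ satisfies
\begin{equation}\label{eq:limit}
 \nu_p(a)=\omega(a)\qquad\text{for almost all }p\in\Pi .
\end{equation}

\begin{theorem}\label{thm:positive}
For constant weights, $I_t=I_{W'}$ for every fractional ideal $I$ of $D$.
Consequently $D\in\TCL$.  Moreover, $D$ is not a $\PvMD$.
\end{theorem}

\begin{proof}
Let $0\ne a\in F_v$, where $F\subseteq I$ is finitely generated.  By
Lemma~\ref{lem:valuations}(iii), $\nu(a)\ge\nu(F)$ for all $\nu\in W$.
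Since $\Pi$ is infinite, some $\nu_p$ agrees with $\omega$ on $a$ and on the
generators of $F$.  Thus $\omega(a)\ge\omega(F)$ too, and $a\in I_{W'}$.

Conversely, let $0\ne a\in I_{W'}$, and choose $b\in I$ with
$\omega(b)\le\omega(a)$.  By \eqref{eq:limit} and unique factorization in
$R$, we have $\nu(b)\le\nu(a)$ for almost all $\nu\in W$.  For each
remaining $\nu$, choose $b_\nu\in I$ with $\nu(b_\nu)\le\nu(a)$.  If $F$ is
generated by $b$ and these finitely many $b_\nu$, then
$a\in F_W\subseteq F_v\subseteq I_t$.

Lemma~\ref{lem:valuations}(i) now gives $D\in\TCL$.  Finally, let
$F=(x,y)D$.  Since $x$ and $y$ are coprime in $R$, we have
$F^{-1}\subseteq R$.  Hence $\omega(FF^{-1})\ge1$, and
$1\notin(FF^{-1})_t$.
\end{proof}

The coefficient ring now supplies examples on both sides of the almost Krull
condition.  The element $u$ used for $\nu_\pi$ below is taken from the
account of the Arnold--Matsuda domain in \cite[Proposition~4.5]{Kim}.

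\begin{corollary}\label{cor:boundary}
Let $D$ be as in Theorem~\ref{thm:positive}.
\begin{enumerate}
\item If $A$ is a PID, then $D$ is almost Krull and $t<\kappa=v$.
\item If $A=k[r,s]$ is a polynomial ring over a field and $R=L[x,y]$, then
      $D$ is not almost Krull.
\end{enumerate}
\end{corollary}

\begin{proof}
(i) By Lemma~\ref{lem:construction}, $D$ is almost Krull and $W$ induces
$\kappa$.  The ideal $J$ generated by $y$ and all $x/p$ has $\nu(J)=0$ for
every $\nu\in W$, whereas $\omega(J)=1$.  Thus $J_t\ne D=J_\kappa$.

For each $\nu\in W$ there is $u\in K$ with $\nu(u)=-1$ and $\mu(u)\ge0$ for
all other $\mu\in W$.  For $\nu_p$, take $u=1/p$.  For $\nu_\pi$, choose
$h\in\{x,y\}$ not divisible by $\pi$ in $R$.  By \eqref{eq:limit}, almost
all $\nu_p$ vanish on $h^{\omega(\pi)}/\pi$, so we may take
$u=ch^{\omega(\pi)}/\pi$ with a suitable nonzero $c\in A$.  If
$I\subseteq D$ and $n=\nu(I)$, then $u^nI\subseteq D$.  Hence
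$u^nI_v\subseteq D$ and $\nu(I_v)\ge n$.  This proves $I_v\subseteq I_W$,
and $\kappa=v$ follows from Lemma~\ref{lem:valuations}(ii) and scaling.

(ii) By \eqref{eq:gauss}, every element of $D$ has its constant term in $A$.
Hence $N=\{a\in D:a(0)\in(r,s)A\}$ is a maximal ideal of $D$.  It contains
the pairwise nonassociate primes $q_i=r+s^i$ of $A$, for $i\ge1$.  The
elements $x/(q_1\cdots q_n)$ lie in $D$ and generate a strictly ascending
chain of principal ideals of $D_N$.  So $D_N$ is not Krull.
\end{proof}

\begin{remark}\label{rem:classical}
For $A=\mathbb Z$ and $R=\mathbb Q[x,y]$, the ring $D$ is the
Arnold--Matsuda domain $\mathbb Z[x/p,y/p:p\text{ prime}]$, because both
rings localize to $B_p$ at every rational prime $p$.  Next, let $A$ be
obtained from $k[s_1,s_2,\ldots]$ by inverting the polynomials divisible by
no $s_i$.  The primes $s_i$ of this UFD are pairwise comaximal, so $A$ is a
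PID.  With $R=L[x,y]_{(x,y)}$, formula \eqref{eq:domain} is the definition
of the Heinzer--Ohm domain.  Theorem~\ref{thm:positive} thus contains
\cite[Theorems~3.6 and~4.6]{Kim}.
\end{remark}

\section{A locally factorial domain without full cancellation}
\label{sec:counterexample}

We now change the weights.  Let $A$ be a PID with $\Pi=\{p_1,p_2,\ldots\}$.
One may take $A=\mathbb Z$, or the second ring in
Remark~\ref{rem:classical} if an algebra over a given field is wanted.  In
\eqref{eq:domain}, choose
\[
 X=\{x_1,x_2,\ldots\},\qquad R=L[X]_{(X)},\qquad
 e(p_i,j)=\lfloor i/j\rfloor .
\]
Write $\nu_i$ for $\nu_{p_i}$, and let $M$ be the kernel of the evaluation
$D\to L$, $a\mapsto a(0)$.

\begin{theorem}\label{thm:negative}
The domain $D$ is locally factorial, $M$ is a maximal ideal, and
\[
 0\ne M=M_t=(M^2)_t,\qquad M_\kappa=D .
\]
In particular, $D\in\AK\setminus\TCL$ and $t<\kappa$.
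\end{theorem}

\begin{proof}
Lemma~\ref{lem:construction} shows that $D$ is locally factorial.  The ideal
$M$ contains all the variables, and $\nu_i(x_{i+1})=0$.  Hence $\nu(M)=0$
for every $\nu\in W$, that is, $M_\kappa=D$.  By \eqref{eq:gauss}, the unit
$p_i+x_{i+1}$ of $R$ has value zero under every $\nu_p$, so it is a unit of
$D$.  The image of $D$ in $L$ therefore contains $A$ and every $1/p_i$.
Thus $D/M\cong L$, and $M$ is maximal.

We claim that if $0\ne a\in M$ and $n$ is sufficiently large, then
\begin{equation}\label{eq:estimate}
 \nu_i(a)\ge\lfloor i/n\rfloor\qquad\text{for every }i\ge1 .
\end{equation}
Write $a=f/g$ with $f,g\in L[X]$ and $f(0)=0\ne g(0)$.  Take $n$ so large
that $f\in L[x_1,\ldots,x_n]$ and that, for $i\ge n$, all nonzero
coefficients of $f$ and $g$ have order zero at $p_i$.  For $i\ge n$, formula
\eqref{eq:gauss} gives $\nu_i(g)=0$ and $\nu_i(f)\ge\lfloor i/n\rfloor$.
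For $i<n$, the claim says only that $\nu_i(a)\ge0$.

If $F\subseteq M$ is finitely generated, one $n$ serves for all its
generators.  Taking $i=n$ gives $F\subseteq p_nD$, so $1\notin F_v$.  Hence
$M_t\ne D$, and $M_t=M$ by maximality.

Finally, let $a$ and $n$ satisfy \eqref{eq:estimate}, and put
$G=(x_{2n}^2,x_{2n+1}^2)D\subseteq M^2$.  The two generators are coprime in
$R$, so $\nu_\pi(G)=0\le\nu_\pi(a)$ for every $\pi$.  For every $i$,
\[
 \nu_i(G)\le2\Bigl\lfloor\frac{i}{2n}\Bigr\rfloor
 \le\Bigl\lfloor\frac in\Bigr\rfloor\le\nu_i(a).
\]
Thus $a\in G_W\subseteq G_v\subseteq(M^2)_t$.  It follows that
$(MM)_t=M=(MD)_t$, although $M_t\ne D$.
\end{proof}

\section{The placement theorem}\label{sec:placement}

We can now prove all six assertions of \cite[Theorem~6.7]{Kim}, which answer
Question~\ref{q:KM}.

\begin{theorem}[Kim]\label{thm:placement}
\leavevmode
\begin{enumerate}
\item A domain has full $t$-linkage if and only if it lies in $\TCL$.
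      Moreover, $\tAD\subsetneq\TCL\subsetneq\CIC$, and every member of
      $\CIC$ is a $v$-domain.
\item Neither of $\TCL$ and $\PvMD$ contains the other, and their
      intersection is $\tAD$.
\item If $D\in\TCL$, then $t$ is a.b.; the converse is false.
\item Neither of $\TCL$ and $\AK$ contains the other.
\item $\AK\cap\PvMD\subsetneq\AK\cap\TCL\subsetneq\AK$, and some member of
      $(\AK\cap\TCL)\setminus\PvMD$ satisfies $\kappa=v$.
\item On an almost Krull domain, $\kappa$ is a cancellative operation with
      $\kappa_f=t$.  Among almost Krull domains with $t<\kappa$, some lie
      in $\TCL$ and some do not.  There is a domain outside $\TCL$ whose
      localizations at maximal ideals all lie in $\TCL$.
\end{enumerate}
\end{theorem}

\begin{proof}
The equivalence, the inclusions, the implication in (iii), the identity in
(ii), and the general properties of $\kappa$ are
Propositions~\ref{prop:linkage}, \ref{prop:position}, and~\ref{prop:kappa},
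together with (S3).  It remains to separate the classes.

Let $D_1$ and $D_2$ be domains as in parts (i) and (ii) of
Corollary~\ref{cor:boundary}, and let $D_3$ be as in
Theorem~\ref{thm:negative}.  Then
\[
 D_1\in(\AK\cap\TCL)\setminus\PvMD,\qquad
 D_2\in\TCL\setminus(\AK\cup\PvMD),\qquad
 D_3\in\AK\setminus\TCL .
\]
Since $\tAD\subseteq\PvMD$ and $\AK\subseteq\CIC$, the domains $D_1$ and
$D_3$ give the strict inclusions in (i) and (v), and $\kappa=v$ on $D_1$.
The domains $D_2$ and $D_3$ prove (iv).  Both $D_1$ and $D_3$ have
$t<\kappa$.  Every localization of $D_3$ at a maximal ideal is Krull, and so
lies in $\AK\cap\PvMD\subseteq\TCL$.  This completes (vi).

Finally, let $V$ be a valuation domain with value group $\mathbb Q$.  Its
finitely generated ideals are principal, so $V$ is a $\PvMD$ on which $t$ is
the identity and is a.b.  As $V$ is not a DVR, it is not $t$-almost
Dedekind, and Proposition~\ref{prop:position}(ii) gives $V\notin\TCL$.  This
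completes (iii) and, together with $D_1$, also (ii).
\end{proof}

\begin{thebibliography}{99}

\bibitem{AM}
J.~T. Arnold and R.~Matsuda,
\emph{An almost Krull domain with divisorial height one primes},
Canad. Math. Bull. \textbf{29} (1986), 50--53.

\bibitem{ES}
P.~Eakin and J.~Silver,
\emph{Rings which are almost polynomial rings},
Trans. Amer. Math. Soc. \textbf{174} (1972), 425--449.

\bibitem{EIT}
S.~El~Baghdadi, L.~Izelgue, and A.~Tamoussit,
\emph{Almost Krull domains and their rings of integer-valued polynomials},
J. Pure Appl. Algebra \textbf{224} (2020).

\bibitem{FT}
C.~A. Finocchiaro and F.~Tartarone,
\emph{On a topological characterization of Pr\"ufer $v$-multiplication
domains among essential domains}, arXiv:1410.4037.

\bibitem{Gilmer}
R.~Gilmer, \emph{Multiplicative Ideal Theory}, Marcel Dekker, New York, 1972.

\bibitem{Griffin}
M.~Griffin, \emph{Some results on $v$-multiplication rings},
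Canad. J. Math. \textbf{19} (1967), 710--722.

\bibitem{HO}
W.~Heinzer and J.~Ohm,
\emph{An essential ring which is not a $v$-multiplication ring},
Canad. J. Math. \textbf{25} (1973), 856--861.

\bibitem{HKM}
E.~Houston, S.~Kabbaj, and A.~Mimouni,
\emph{$\star$-Reductions of ideals and Pr\"ufer $v$-multiplication domains},
arXiv:1602.07035.

\bibitem{KM}
S.~Kabbaj and A.~Mimouni,
\emph{Linkage of ideals under star operations}, as cited in \cite{Kim}.

\bibitem{Kim}
H.~Kim, \emph{Full $t$-linkage, cancellation, and almost Krull domains},
arXiv:2611.20599 (2026).

\end{thebibliography}

\end{document}
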